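\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ring}{\mathbf{S}_{\Delta}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\hodge}{\mathcal{F}}
\newcommand{\weight}{\mathcal{W}}
\newcommand{\Lreg}{\mathbb{L}_{\mathrm{reg}}(\Delta)}

\begin{document}
\title{Local B-model and Relative Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Konishi and Minabe which identifies the
variation of mixed Hodge structures of the open threefold $F+xy=0$ with that of
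the torus relative to the curve $F=0$. Their isomorphism is obtained from two
pull-back maps and the K\"unneth formula, without compactifying the threefold.
The proof works over $\Z$ and for integral polyhedra of any dimension $n\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Two descriptions of the local B-model}
In local mirror symmetry one starts from a $2$-dimensional reflexive polyhedron
$\Delta$ and a $\Delta$-regular Laurent polynomial $F_a=\sum a_mt^m$. The B-model
can be described either by an affine curve \cite{CKYZ} or by an open threefold
\cite{HIV}:
$$
C_a^{\circ}=\{F_a=0\}\subset\T^2~,\qquad
Z_a^{\circ}=\{F_a+xy=0\}\subset\T^2\times\C^2~.
$$
The periods of interest are those of the classes
$$
\omega_0=\Big[\frac{dt_1}{t_1}\frac{dt_2}{t_2}\Big]\in H^2(\T^2,C_a^{\circ})~,\qquad
\omega_a=\res\Big[\frac{1}{F_a+xy}\frac{dt_1}{t_1}\frac{dt_2}{t_2}\,dx\,dy\Big]
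\in H^3(Z_a^{\circ})~.
$$

Batyrev \cite{Batyrev} and Stienstra \cite{Stienstra} described the mixed Hodge
structure (MHS) on the first group by an isomorphism
$\rho:\mathcal{R}_{F_a}\to H^2(\T^2,C_a^{\circ})$, where $\mathcal{R}_{F_a}$ is an
explicit vector space with two filtrations. Konishi and Minabe constructed a second
isomorphism $\rho':\mathcal{R}_{F_a}\to H^3(Z_a^{\circ})$. They proved that
$\rho\circ\rho'^{-1}$ takes $\omega_a$ to $\omega_0$, shifts the Hodge and weight
filtrations by $1$ and $2$ respectively, and commutes with the Gauss--Manin
connections \cite[Theorem 5.1]{KM}.

Their proof \cite[Appendix A]{KM} computes the MHS on $H^3(Z_a^{\circ})$ from
scratch. It goes through a calculation of the de Rham cohomology, a compactification
in a toric fourfold, Mavlyutov's formula, vanishing theorems for logarithmic forms,
the weight spectral sequence and a comparison of three filtrations.

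\subsection{An open chart and the relative cohomology}
Our purpose is to replace this computation by a direct comparison. The open set
$\{y\neq0\}$ of $Z_a^{\circ}$ is $\C^*\times\T^2$. It meets the surface
$E=\{x=0\}\cong\C\times C_a^{\circ}$ in $\C^*\times C_a^{\circ}$. So we have maps
\begin{equation}\label{eq:intro}
H^3(Z_a^{\circ})\longleftarrow H^3(Z_a^{\circ},E)\longrightarrow
H^3(\C^*\times\T^2,\C^*\times C_a^{\circ})
\xleftarrow{\;[\frac{dy}{y}]\times\;}H^2(\T^2,C_a^{\circ})~.
\end{equation}
The outer two are bijective for reasons of dimension. The middle one is bijective
because the surface $\{y=0\}$, which has been removed, deformation retracts onto its
intersection with $E$. The statements on the filtrations and on the connections then
follow from functoriality. On the chart, $\omega_a$ is the form
$\frac{dy}{y}\wedge\omega_0$, and an induction on the pole order shows that
\eqref{eq:intro} is exactly $\rho\circ\rho'^{-1}$. The result is Theorem
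\ref{thm:main}; the theorem of Konishi and Minabe is Corollary \ref{cor:KM}.

No result of \cite{KM} is used. Besides the general facts recalled in
\S\ref{sec:prelim} and \S\ref{sec:regular}, we quote only Batyrev's theorem on the
hypersurface $F_a=0$, which is also quoted in \cite{KM}. It plays no part in the
comparison of the two cohomology groups. It serves at the end to express the result
in terms of $\mathcal{R}_{F_a}$.

\begin{remark}
The correspondence between $3$-cycles in $Z_a^{\circ}$ and relative $2$-cycles in
$(\T^2,C_a^{\circ})$, under which the periods of $\omega_a$ become those of
$\omega_0$, goes back to Gross \cite[\S4]{Gross}; see also \cite{CLT} and
\cite[\S4.4]{FLZ}. The work closest to ours is that of Doran and Kerr
\cite[\S5.1]{DK} (cf.\ \cite[\S5]{BKV}). From the conic bundle
$Z_a^{\circ}\to\T^2$ they obtain an exact sequence of MHS's
$$
0\to\mathbb{Q}(3)\to H_3(Z_a^{\circ},\mathbb{Q})\to
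\ker\big(H_1(C_a^{\circ},\mathbb{Q})\to H_1(\T^2,\mathbb{Q})\big)(1)\to0~,
$$
and they express the periods of $\omega_a$ by regulators. To deduce the theorem from
this sequence, one has to match two extension classes and then to identify the
resulting map with $\rho\circ\rho'^{-1}$. When one works relative to $E$, no
extension problem arises and no cycle has to be constructed.
\end{remark}

\begin{remark}
The study of a hypersurface $xy=f$ through the chart $y\neq0$ and its complement is
familiar from the theory of affine modifications \cite{KZ}. The reduction of the pole
order in \S\ref{sec:residue} is the method of Griffiths and Dwork
(cf.\ \cite{Griffiths}). An extension of the theorem of \cite{KM} to general
polyhedra, by Aleshkin and Yu, is announced in \cite[\S1.4]{Yu}. We have not seen its
proof, and we claim no priority for the general statement.
\end{remark}

\subsection{Plan of the paper}
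\S\ref{sec:prelim} collects standard facts and fixes the signs.
\S\ref{sec:polyhedron} recalls $\mathcal{R}_{F}$ and $\rho$. In
\S\ref{sec:comparison} we construct the comparison map and prove its properties.
The theorem is deduced in \S\ref{sec:main}.

\subsection{Notations}
We fix $n\geq2$ and write $\T^n=(\C^*)^n$, $t^m=t_1^{m_1}\cdots t_n^{m_n}$,
$\theta_i=t_i\partial_{t_i}$ and
$\omega_0=\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}$. The space of regular
algebraic $p$-forms on $\T^n$ is denoted by $\Omega^p$. Cohomology has complex
coefficients when none are indicated.

\section{Preliminaries on the relative cohomology}\label{sec:prelim}
\subsection{Thom isomorphism and residues}
Let $N$ be a smooth closed hypersurface in a complex manifold $M$. There is the Thom
isomorphism
$$
H^{k-2}(N,\Z)\cong H^k(M,M\setminus N,\Z)~,
$$
and it commutes with restriction to any complex submanifold transversal to $N$.

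The residue map $\res:H^k(M\setminus N)\to H^{k-1}(N)$ is normalized as follows: a
closed form which is locally $\frac{df}{f}\wedge\psi+\varphi$, with $f$ an equation
of $N$ and $\psi,\varphi$ holomorphic, has residue $\psi|_N$.

A holomorphic form $\alpha$ of top degree on $M$ is closed and restricts to zero on
$N$. Hence it has a class $[\alpha]\in H^{\dim M}(M,N)$, given by integration over
relative cycles. The connecting map $\delta:H^{k-1}(N)\to H^k(M,N)$ is the transpose
of the boundary map. Thus Stokes' formula reads
\begin{equation}\label{eq:stokes}
\delta[\beta|_N]=[d\beta]
\end{equation}
for a holomorphic form $\beta$ of degree $\dim M-1$ on $M$. These are the signs used
in \cite[\S4.3]{KM}.

We also recall that the integral cohomology of a smooth affine variety vanishes in
degrees above its complex dimension \cite{AF}.

\subsection{Mixed Hodge structures}
The cohomology of a pair $(M,N)$ of algebraic varieties carries a MHS
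$(\weight_{\bullet},\hodge^{\bullet})$. We use the following properties; see
\cite[\S2.3, \S3.2]{Deligne2}, \cite[\S8]{Deligne3} or \cite{PS}.
\begin{enumerate}
\item[(H1)] Pull-backs by morphisms of pairs, connecting maps and K\"unneth maps are
morphisms of MHS's.
\item[(H2)] A morphism of MHS's is strict for both filtrations. In particular, it is
an isomorphism of MHS's if it is bijective.
\item[(H3)] For $M$ smooth, $\weight_{2k}H^k(M)=H^k(M)$ and
$\hodge^{k+1}H^k(M)=0$. If $N\subset M$ is a smooth hypersurface and $\alpha$ is a
regular form of top degree on $M$ with logarithmic poles at infinity, then
$[\alpha]\in\hodge^{\dim M}H^{\dim M}(M,N)$.
\end{enumerate}
Let $T(-k)$ be the Hodge structure of type $(k,k)$ on the lattice
$(2\pi\sqrt{-1})^{-k}\Z\subset\C$. We have $T(-k)\cong H^k(\T^k)$, where $1\in\C$
corresponds to $[\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_k}{t_k}]$.

\section{Polyhedron, $\mathcal{R}_F$ and $H^n(\T^n,V_a^{\circ})$}
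\label{sec:polyhedron}
From now on $\Delta\subset\mathbb{R}^n$ is an $n$-dimensional convex integral
polyhedron, that is, the convex hull of a finite subset of $\Z^n$. It need not be
reflexive. Nothing in this section is new.

\subsection{$\Delta$-regularity}\label{sec:regular}
\begin{definition}
A Laurent polynomial $F_a=\sum a_mt^m$ with Newton polyhedron $\Delta$ is
$\Delta$-regular if, for each face $\Delta'$ of $\Delta$ (including $\Delta$), zero
is a regular value of the function $\sum_{m\in\Delta'}a_mt^m$ on $\T^n$. The open set
of such $a$ is denoted by $\Lreg$.
\end{definition}

For $a\in\Lreg$ we put
$$
V_a^{\circ}=\{F_a=0\}\subset\T^n~,\qquad
Z_a^{\circ}=\{F_a+xy=0\}\subset\T^n\times\C^2~.
$$
In a smooth complete toric variety whose fan refines the normal fan of $\Delta$, the
closure of each $V_a^{\circ}$ is smooth and transversal to all the orbits
\cite{Khovanskii}. By Ehresmann's theorem, the $V_a^{\circ}$ therefore form a
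$C^{\infty}$ fiber bundle over $\Lreg$.

\subsection{$\mathcal{R}_F$ and its filtrations}
Let $\ring$ be the span of the monomials $t_0^kt^m$ with $k\geq0$ and
$m\in k\Delta\cap\Z^n$. For $F=F_a$ put
$$
\mathcal{R}_F=\ring\Big/\sum_{i=0}^n\mathcal{D}_i\ring~,\qquad
\mathcal{D}_0=t_0\partial_{t_0}+t_0F~,\quad
\mathcal{D}_i=\theta_i+t_0\,(\theta_iF)\quad(1\leq i\leq n)~.
$$
Let $\mathcal{E}^{-j}\subset\mathcal{R}_F$ be spanned by the monomials with
$k\leq j$. For $1\leq j\leq n+1$, let $\mathcal{I}_j\subset\mathcal{R}_F$ be spanned
by those with $k\geq1$ for which $m$ lies on no face of $k\Delta$ of codimension
$j$. The last condition is empty for $j=n+1$. Since the images of the
$\mathcal{D}_i$ are divisible by $t_0$, we have
$\mathcal{R}_F=\C\,1\oplus\mathcal{I}_{n+1}$.

\subsection{The theorem of Batyrev and Stienstra}
Define linear maps $r_k:\Omega^n\to H^n(\T^n,V_a^{\circ})$ by
\begin{equation}\label{eq:r}
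r_0(\alpha)=[\alpha]~,\qquad
r_k(\alpha)=\delta\res\Big[\frac{(-1)^k(k-1)!\,\alpha}{F_a^k}\Big]\quad(k\geq1)~,
\end{equation}
and define $\rho:\ring\to H^n(\T^n,V_a^{\circ})$ by
$\rho(t_0^kt^m)=r_k(t^m\omega_0)$. We write $\omega_0$ also for the class $\rho(1)$.
Let $PH^{n-1}(V_a^{\circ})$ be the cokernel of
$H^{n-1}(\T^n)\to H^{n-1}(V_a^{\circ})$.

\begin{theorem}[{Batyrev \cite[Theorems 7.13, 8.1, 8.2]{Batyrev}}]\label{thm:batyrev}
For $a\in\Lreg$, the assignment
$t_0^kt^m\mapsto\res[(-1)^k(k-1)!\,t^m\omega_0/F_a^k]$ induces an isomorphism
$\mathcal{I}_{n+1}\to PH^{n-1}(V_a^{\circ})$. It maps
$\mathcal{E}^{i-n}\cap\mathcal{I}_{n+1}$ onto $\hodge^i$ for $0\leq i<n$, and
$\mathcal{I}_i$ onto $\weight_{n-2+i}$ for $0<i<n$.
\end{theorem}

\begin{corollary}[{cf.\ Stienstra \cite[Theorem 7]{Stienstra}}]\label{cor:stienstra}
The map $\rho$ induces an isomorphism
$\mathcal{R}_{F_a}\to H^n(\T^n,V_a^{\circ})=\weight_{2n}$, and
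\begin{gather*}
\rho(\mathcal{E}^{i-n})=\hodge^i\quad(0\leq i\leq n)~,\\
\rho(\mathcal{I}_i)=\weight_{n-2+i}\quad(0<i<n)~,\qquad
\rho(\mathcal{I}_{n+1})=\weight_{2n-2}=\weight_{2n-1}~.
\end{gather*}
\end{corollary}
\begin{proof}
Write $PH=PH^{n-1}(V_a^{\circ})$. In the exact sequence of MHS's
$$
0\longrightarrow PH\stackrel{\delta}{\longrightarrow}H^n(\T^n,V_a^{\circ})
\longrightarrow H^n(\T^n)\longrightarrow0~,
$$
the class $\omega_0\in\hodge^n$ maps to a generator of $H^n(\T^n)\cong T(-n)$. By
(H2), $\hodge^i=\C\,\omega_0\oplus\delta(\hodge^iPH)$ for $i\leq n$, and
$\weight_i=\delta(\weight_iPH)$ for $i<2n$. By (H3), $\hodge^nPH=0$ and
$\weight_{2n-2}PH=PH$. Now apply Theorem \ref{thm:batyrev}.
\end{proof}

\section{The comparison map}\label{sec:comparison}
This section does not use Theorem \ref{thm:batyrev} or its corollary.

\subsection{Construction}\label{sec:construction}
In order to treat a fiber and a family at the same time, we let $X$ be any complex
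manifold and $F$ a holomorphic function on $X$ with zero as a regular value. Put
\begin{gather*}
V=\{F=0\}\subset X~,\qquad Z=\{F+xy=0\}\subset X\times\C^2~,\\
D=Z\cap\{y=0\}=V\times\C\times\{0\}~,\qquad
E=Z\cap\{x=0\}=V\times\{0\}\times\C~.
\end{gather*}
The map
$$
j:\C^*\times X\to Z~,\qquad (y,t)\mapsto\big(t,\,-F(t)/y,\,y\big)
$$
identifies the pair $(\C^*\times X,\C^*\times V)$ with
$(Z\setminus D,E\setminus D)$. Near a point of $V$ we can take coordinates on $X$ of
the form $(F,w)$, and then $(x,y,w)$ are coordinates on the part of $Z$ above that
neighborhood. Hence $Z$ is smooth, and $D$, $E$ are smooth hypersurfaces meeting
transversally.

\begin{lemma}\label{lem:chart}
The map $j^*:H^k(Z,E,\Z)\to H^k(\C^*\times X,\C^*\times V,\Z)$ is bijective for
all $k$.
\end{lemma}
\begin{proof}
Consider the two restriction maps of integral singular cochain complexes
$$
S^{\bullet}(Z,E)\to S^{\bullet}(Z\setminus D,E\setminus D)~,\qquad
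S^{\bullet}(Z,Z\setminus D)\to S^{\bullet}(E,E\setminus D)~.
$$
Both are surjective, since cochains extend by zero. They have the same kernel, namely
the cochains vanishing on the simplices in $E$ and on those in $Z\setminus D$. So the
first is a quasi-isomorphism if the second is. By the Thom isomorphism and
transversality, the second induces on cohomology the restriction
$H^{k-2}(D,\Z)\to H^{k-2}(D\cap E,\Z)$. This is bijective because
$(D,D\cap E)\cong(V\times\C,V\times\{0\})$.
\end{proof}

Now assume that
\begin{equation}\label{eq:vanishing}
H^{n}(V,\Z)=H^{n+1}(V,\Z)=H^{n+1}(X,\Z)=0~.
\end{equation}
Since $E\cong V\times\C$, the exact sequence of $(Z,E)$ shows that the natural map
$q:H^{n+1}(Z,E,\Z)\to H^{n+1}(Z,\Z)$ is bijective. The exact sequence of $(X,V)$
gives $H^{n+1}(X,V,\Z)=0$, so the K\"unneth map $\kappa$ below is bijective too. Thus
we have three isomorphisms, all defined over $\Z$:
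\begin{equation}\label{eq:chain}
\begin{split}
H^{n+1}(Z)\stackrel{q}{\longleftarrow}H^{n+1}(Z,E)
&\stackrel{j^*}{\longrightarrow}H^{n+1}(\C^*\times X,\C^*\times V)\\
&\stackrel{\kappa}{\longleftarrow}H^1(\C^*)\otimes H^n(X,V)~.
\end{split}
\end{equation}

\begin{definition}
The comparison map is the isomorphism $\Phi:H^{n+1}(Z)\to H^n(X,V)$ given by
$$
\kappa^{-1}j^*q^{-1}(c)=\Big[\frac{dy}{y}\Big]\otimes\Phi(c)~.
$$
\end{definition}

For $X=\T^n$ and $F=F_a$ with $a\in\Lreg$, the condition \eqref{eq:vanishing} holds
because $X$ and $V$ are smooth affine varieties of dimensions $n$ and $n-1$. In this
case we write
$$
\Phi_a:H^{n+1}(Z_a^{\circ})\stackrel{\cong}{\longrightarrow}H^n(\T^n,V_a^{\circ})~.
$$

\subsection{Filtrations and the Gauss--Manin connection}
\begin{proposition}\label{prop:VMHS}
1. $\Phi_a$ is an isomorphism of integral MHS's from $H^{n+1}(Z_a^{\circ})$ to
$H^n(\T^n,V_a^{\circ})\otimes T(-1)$. In particular,
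$$
\Phi_a(\hodge^{i+1})=\hodge^i~,\qquad\Phi_a(\weight_{i+2})=\weight_i\qquad(i\in\Z)~.
$$
2. The groups $H^{n+1}(Z_a^{\circ})$ and $H^n(\T^n,V_a^{\circ})$ form local systems
on $\Lreg$, and $(\Phi_a)$ is an isomorphism between them. In other words, it commutes
with the Gauss--Manin connections.
\end{proposition}
\begin{proof}
1. The maps $q$ and $j^*$ are pull-backs by morphisms of algebraic pairs. By (H1) and
(H2), the three maps in \eqref{eq:chain} are isomorphisms of MHS's. Finally,
$H^1(\C^*)\cong T(-1)$ with $[dy/y]$ corresponding to $1$.

2. Let $B\subset\Lreg$ be an open ball. Apply \S\ref{sec:construction} to
$X=\T^n\times B$ and $F(t,a)=F_a(t)$, and denote the resulting spaces by $V_B$ and
$Z_B$. By \S\ref{sec:regular}, the inclusion $V_a^{\circ}\subset V_B$ is a homotopy
equivalence for every $a\in B$. Hence \eqref{eq:vanishing} holds, and the right
vertical arrow in the following diagram is bijective:
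$$
\begin{CD}
H^{n+1}(Z_B)@>{\Phi}>{\cong}>H^n(\T^n\times B,V_B)\\
@VVV @VVV\\
H^{n+1}(Z_a^{\circ})@>{\Phi_a}>{\cong}>H^n(\T^n,V_a^{\circ})
\end{CD}
$$
The diagram commutes, because $q$, $j^*$ and $\kappa$ commute with restriction to the
fiber. So the left vertical arrow is bijective as well. The vertical arrows therefore
trivialize the two families of groups over $B$, and in these trivializations $\Phi_a$
is the constant map $\Phi$.
\end{proof}

\subsection{Residues}\label{sec:residue}
Fix $a\in\Lreg$, and write $F=F_a$ and $P=F+xy$. In parallel with \eqref{eq:r},
define $r'_k:\Omega^n\to H^{n+1}(Z_a^{\circ})$ by
$$
r'_k(\alpha)=\res\Big[\frac{(-1)^kk!}{P^{k+1}}\,dx\wedge dy\wedge\alpha\Big]
\qquad(k\geq0)~.
$$
The maps $r_k$ and $r'_k$ obey the same recursion.

\begin{lemma}\label{lem:reduction}
For $k\geq0$, $\alpha\in\Omega^n$ and $\beta\in\Omega^{n-1}$, we have
\begin{align*}
r'_{k+1}(F\alpha+dF\wedge\beta)&=-r'_k(k\alpha+d\beta)~,\\
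r_{k+1}(F\alpha+dF\wedge\beta)&=-r_k(k\alpha+d\beta)~.
\end{align*}
\end{lemma}
\begin{proof}
Using $dF\wedge\alpha=0$ and $xy=P-F$, we find
\begin{align*}
d\Big(\frac{dx\wedge dy\wedge\beta-x\,dy\wedge\alpha}{P^{k+1}}\Big)
&=dx\wedge dy\wedge\Big(\frac{k\alpha+d\beta}{P^{k+1}}
-(k+1)\frac{F\alpha+dF\wedge\beta}{P^{k+2}}\Big)~,\\
d\Big(\frac{\beta}{F^k}\Big)
&=\frac{k\alpha+d\beta}{F^k}-k\,\frac{F\alpha+dF\wedge\beta}{F^{k+1}}~.
\end{align*}
The first identity, multiplied by $(-1)^kk!$, gives the formula for $r'$. The second,
multiplied by $(-1)^k(k-1)!$, gives the formula for $r$ when $k\geq1$. For $k=0$ we
use \eqref{eq:stokes}:
\[
r_1(F\alpha+dF\wedge\beta)=-\delta\res\Big[\alpha+\frac{dF}{F}\wedge\beta\Big]
=-\delta[\beta|_{V_a^{\circ}}]=-r_0(d\beta)~.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:residue}
We have $\Phi_a\circ r'_k=r_k$ for all $k\geq0$.
\end{proposition}
\begin{proof}
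Let $k=0$. The class $r'_0(\alpha)$ is represented by the Poincar\'e residue $\eta$
of $dx\wedge dy\wedge\alpha/P$. This is a holomorphic form of top degree on
$Z_a^{\circ}$, so it also represents $q^{-1}r'_0(\alpha)\in H^{n+1}(Z_a^{\circ},E)$.
Where $y\neq0$ we have
$$
\frac{dx\wedge dy\wedge\alpha}{P}=\frac{dP}{P}\wedge\frac{dy}{y}\wedge\alpha~.
$$
Hence $j^*\eta=\frac{dy}{y}\wedge\alpha$, which means that
$\Phi_a(r'_0(\alpha))=[\alpha]=r_0(\alpha)$.

Next, $F,\theta_1F,\ldots,\theta_nF$ have no common zero on $\T^n$, so they generate
the unit ideal of the ring of Laurent polynomials. Moreover
$(\theta_iF)\,\omega_0=dF\wedge\iota_{\theta_i}\omega_0$, where $\iota$ denotes the
contraction. Therefore every element of $\Omega^n$ is of the form
$F\alpha+dF\wedge\beta$. By Lemma \ref{lem:reduction}, the statement for $k$ implies
the statement for $k+1$.
\end{proof}

\section{Mixed Hodge structure on $H^{n+1}(Z_a^{\circ})$}\label{sec:main}
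\subsection{General polyhedra}
Define $\rho':\ring\to H^{n+1}(Z_a^{\circ})$ by
$$
\rho'(t_0^kt^m)=r'_k(t^m\omega_0)
=\res\Big[\frac{(-1)^kk!\,t^m}{(F_a+xy)^{k+1}}\,\omega_0\wedge dx\wedge dy\Big]~,
$$
and put $\omega_a=\rho'(1)$. For $n=2$ these are the map and the class of
\cite[\S5]{KM}.

\begin{theorem}\label{thm:main}
Let $\Delta$ be an $n$-dimensional convex integral polyhedron and $a\in\Lreg$.
\\
(i) $\rho'$ induces an isomorphism $\mathcal{R}_{F_a}\to H^{n+1}(Z_a^{\circ})$.
\\
(ii) The composition
$$
\rho\circ\rho'^{-1}:H^{n+1}(Z_a^{\circ})\longrightarrow
H^n(\T^n,V_a^{\circ})\otimes T(-1)
$$
is an isomorphism of integral MHS's. It takes $\omega_a$ to $\omega_0$ and commutes
with the Gauss--Manin connections over $\Lreg$.
\\
(iii) We have $H^{n+1}(Z_a^{\circ})=\weight_{2n+2}$ and
\begin{gather*}
\rho'(\mathcal{E}^{i-n})=\hodge^{i+1}\quad(0\leq i\leq n)~,\\
\rho'(\mathcal{I}_i)=\weight_{n+i}\quad(0<i<n)~,\qquad
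\rho'(\mathcal{I}_{n+1})=\weight_{2n}=\weight_{2n+1}~.
\end{gather*}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:residue}, $\rho'=\Phi_a^{-1}\circ\rho$ on $\ring$. So (i)
follows from Corollary \ref{cor:stienstra}, and $\rho\circ\rho'^{-1}=\Phi_a$. This
map takes $\omega_a=\rho'(1)$ to $\omega_0=\rho(1)$, and the rest of (ii) is
Proposition \ref{prop:VMHS}. To obtain (iii), apply $\Phi_a^{-1}$ to the equalities
in Corollary \ref{cor:stienstra}.
\end{proof}

\subsection{The open threefold}
For $n=2$ the hypersurface $V_a^{\circ}$ is the curve $C_a^{\circ}$, and Theorem
\ref{thm:main} gives the following.

\begin{corollary}[{Konishi--Minabe \cite[Theorem 5.1]{KM}}]\label{cor:KM}
Let $\Delta$ be a $2$-dimensional convex integral polyhedron, for instance a reflexive
one, and let $a\in\Lreg$. Then
$$
H^3(Z_a^{\circ})\stackrel{\rho'}{\longleftarrow}\mathcal{R}_{F_a}
\stackrel{\rho}{\longrightarrow}H^2(\T^2,C_a^{\circ})
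$$
are isomorphisms, under which the subspaces in each row of the following table
correspond:
$$
\begin{array}{c|c|cl}
H^3(Z_a^{\circ})&\mathcal{R}_{F_a}&H^2(\T^2,C_a^{\circ})&\\\cline{1-3}
\hodge^{i+1}&\mathcal{E}^{i-2}&\hodge^i&\quad(i=0,1,2)\\
\weight_3&\mathcal{I}_1&\weight_1&\\
\weight_4=\weight_5&\mathcal{I}_3&\weight_2=\weight_3&\\
\weight_6&\mathcal{R}_{F_a}&\weight_4&
\end{array}
$$
The map $\rho\circ\rho'^{-1}$ takes $\omega_a$ to $\omega_0$ and commutes with the
Gauss--Manin connections.
\end{corollary}

\begin{remark}
The transpose of $\Phi_a$ is a construction of cycles of the kind used in
\cite{Gross,DK}. Let $\Gamma$ be a relative $2$-cycle in $(\T^2,C_a^{\circ})$, and let
$S^1$ be the circle $|y|=1$. The boundary of the chain $j(S^1\times\Gamma)$ lies in
$E$. Filling it with the discs $\{x=0,\ |y|\leq1\}$ over $\partial\Gamma$, we get a
$3$-cycle $\gamma$ in $Z_a^{\circ}$. The definition of $\Phi_a$ then reads
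$$
\int_{\gamma}c=2\pi\sqrt{-1}\int_{\Gamma}\Phi_a(c)\qquad(c\in H^3(Z_a^{\circ}))~.
$$
For $c=\omega_a$ this is the known relation between the periods of the two models.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AF} A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane
sections}, Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem{Batyrev} V.~V.~Batyrev, \emph{Variations of the mixed Hodge structure of
affine hypersurfaces in algebraic tori}, Duke Math. J. \textbf{69} (1993), 349--409.

\bibitem{BKV} S.~Bloch, M.~Kerr and P.~Vanhove, \emph{Local mirror symmetry and the
sunset Feynman integral}, Adv. Theor. Math. Phys. \textbf{21} (2017);
arXiv:1601.08181.

\bibitem{CLT} K.~Chan, S.-C.~Lau and H.-H.~Tseng, \emph{Enumerative meaning of mirror
maps for toric Calabi--Yau manifolds}, Adv. Math. \textbf{244} (2013), 605--625.

\bibitem{CKYZ} T.-M.~Chiang, A.~Klemm, S.-T.~Yau and E.~Zaslow, \emph{Local mirror
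symmetry: calculations and interpretations}, Adv. Theor. Math. Phys. \textbf{3}
(1999), 495--565.

\bibitem{Deligne2} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{Deligne3} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem{DK} C.~F.~Doran and M.~Kerr, \emph{Algebraic $K$-theory of toric
hypersurfaces}, Commun. Number Theory Phys. \textbf{5} (2011), 397--600.

\bibitem{FLZ} B.~Fang, C.-C.~M.~Liu and Z.~Zong, \emph{On the remodeling conjecture
for toric Calabi--Yau $3$-orbifolds}, J. Amer. Math. Soc. \textbf{33} (2020),
135--222.

\bibitem{Griffiths} P.~A.~Griffiths, \emph{On the periods of certain rational
integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--495, 496--541.

\bibitem{Gross} M.~Gross, \emph{Examples of special Lagrangian fibrations}, in:
Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001;
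arXiv:math/0012002.

\bibitem{HIV} K.~Hori, A.~Iqbal and C.~Vafa, \emph{D-branes and mirror symmetry},
arXiv:hep-th/0005247.

\bibitem{KZ} S.~Kaliman and M.~Zaidenberg, \emph{Affine modifications and affine
hypersurfaces with a very transitive automorphism group}, Transform. Groups
\textbf{4} (1999), 53--95.

\bibitem{Khovanskii} A.~G.~Khovanskii, \emph{Newton polyhedra and toroidal
varieties}, Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem{KM} Y.~Konishi and S.~Minabe, \emph{Local B-model and mixed Hodge
structure}, Adv. Theor. Math. Phys. \textbf{14} (2010), 1089--1145; arXiv:0907.4108.

\bibitem{PS} C.~A.~M.~Peters and J.~H.~M.~Steenbrink, \emph{Mixed Hodge structures},
Springer, 2008.

\bibitem{Stienstra} J.~Stienstra, \emph{Resonant hypergeometric systems and mirror
symmetry}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World
Scientific, 1998; arXiv:alg-geom/9711002.

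\bibitem{Yu} S.~Yu, \emph{Hodge-theoretic open/closed correspondence},
arXiv:2507.09941.
\end{thebibliography}
\end{document}
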